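\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Pretzel knots, parafree groups, and the descending central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the descending central series of the commutator subgroup of a knot group. A Lie algebra test for embeddings, used by Cohen and Wu for free subgroups of braid groups, places the pieces of the commutator subgroup inside one ordered group. Whether an amalgam of two pieces embeds in that group is then read off from the intersection of the pieces.

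There are three applications:
\begin{enumerate}
\item the commutator subgroup of a genus one pretzel knot is residually torsion-free nilpotent exactly when the Alexander polynomial is non-trivial, as conjectured by J.~Johnson,
\item for a knot with a free Seifert surface having non-singular Seifert matrix, there are just two obstructions to this property, and
\item both obstructions vanish if the knot is also hyperbolic, has a unique Seifert surface of minimal genus, and has non-monic Alexander polynomial.
\end{enumerate}
\end{abstract}

\maketitle

\section{One surface, two sides, and a common completion}

In 1972 E.~J.~Mayland \cite{May72} began to study the commutator subgroup $Y$ of a knot group by means of Baumslag's parafree groups \cite{B67,B69}. The resulting question is whether $Y$ is \emph{residually torsion-free nilpotent}, meaning that each non-trivial element survives in some torsion-free nilpotent quotient. A positive answer has consequences for ribbon concordance \cite{Gor} and for bi-orderings of the knot group \cite{LRR,CGW}.

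The answer is positive for fibred knots, since $Y$ is then free. Mayland \cite{May75} gave a sufficient condition with two parts: a Seifert surface must have the so-called free factor property, and the leading coefficient of the Alexander polynomial $\Delta$ must be a prime power. Mayland and Murasugi \cite{MM} verified the first part for pseudo-alternating knots. Johnson \cite{J1} treated all two-bridge knots by adjoining roots one at a time.

The pretzel knots $P(a_1,a_2,a_3)$ with odd parameters show the limits of these methods. When non-trivial they have genus one, and
\begin{equation}\label{eq:N}
\Delta(t)=Nt^2+(1-2N)t+N,\qquad 4N=a_1a_2+a_2a_3+a_3a_1+1 .
\end{equation}
Johnson \cite{J2} applied Mayland's condition to several families of these knots for which $|N|$ is a prime power. He showed that the free factor property fails when $|N|=1$, apart from the two-bridge cases, and he conjectured the following statement \cite[\S1.1]{J2}.

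\begin{thm}\label{thm:pretzel}
Let $K=P(a_1,a_2,a_3)$ be a non-trivial pretzel knot with all $a_i$ odd. Its commutator subgroup is residually torsion-free nilpotent if and only if its Alexander polynomial is non-trivial.
\end{thm}

The proof rests on a result which holds in every genus. A Seifert surface is \emph{free} if its complement has free fundamental group. Call a group a \emph{fold of rank $r$} if it is a double $V*_UV$, where $U\subsetneq V$ are free of rank $r$ and $H_1(U;\Z)\to H_1(V;\Z)$ is bijective.

\begin{thm}\label{thm:criterion}
Suppose that a knot has a free Seifert surface of genus $g\ge 1$ with non-singular Seifert matrix. The following conditions on its commutator subgroup $Y$ are equivalent.
\begin{enumerate}
\item $Y$ is residually torsion-free nilpotent.
\item $Y$ is residually nilpotent.
\item $Y$ contains neither $\Z^2$ nor a fold of rank $2g$.
\end{enumerate}
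\end{thm}

Neither of Mayland's two hypotheses appears here. The proof also shows where a fold would have to be. This often allows folds to be excluded by a finite computation, or by topology, as in the next theorem.

\begin{thm}\label{thm:unique}
Let $K$ be a hyperbolic knot with a free Seifert surface $\Sigma$ whose Seifert matrix has determinant different from $0$ and $\pm1$. Suppose that every minimal genus Seifert surface disjoint from $\Sigma$ is parallel to $\Sigma$. Then the commutator subgroup of $K$ is residually torsion-free nilpotent.
\end{thm}

The hypothesis on disjoint surfaces holds when the minimal genus Seifert surface is unique up to isotopy \cite{Wal}. Known results convert these theorems into statements about orderings.

\begin{cor}\label{cor:order}
If $N\ne0$, the group of a non-trivial knot $P(a_1,a_2,a_3)$ with odd parameters is bi-orderable if and only if $N<0$. A knot as in Theorem \ref{thm:unique} has bi-orderable group if all roots of $\Delta$ are real and positive.
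\end{cor}

The knot $P(-3,5,9)$ illustrates the difficulty. It has the Alexander polynomial of the trefoil but is not fibred. The group of its Seifert surface is a proper subgroup of $Y$ which maps onto every nilpotent quotient of $Y$. Hence nilpotent quotients cannot tell the stages of the usual amalgam decomposition of $Y$ apart.

The starting point is the test used by Cohen and Wu \cite[\S6]{CW} to embed Milnor's construction $F[S^1]$ in the pure braid groups. A homomorphism out of a residually nilpotent group is injective as soon as it is injective on the Lie algebra of the descending central series. That Lie algebra does two jobs here. First, it shows that both factors of an amalgam $W=Z*_UV$ embed in the largest residually nilpotent quotient $\Gamma$ of $W$, so that $Z\cap V$ can be formed in $\Gamma$. Second, it orders $\Gamma$, so that Fox derivatives with respect to $U$ can be expanded as series. Comparing the supports of these series gives Theorem \ref{thm:amalgam}, the main new step.

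Several ingredients are due to others. The homological form of the Lie algebra test goes back to Stallings \cite{St65}. The arguments for roots and for ascending unions are Baumslag's. The lemmas on series are versions of results of Eizenbud and Lichtman \cite{EL} and of Strebel \cite{Str}. Fox calculus over division rings was used by Jaikin-Zapirain \cite{JZ} and by Jaikin-Zapirain and Morales \cite{JM} to embed amalgams over abelian subgroups in free pro-$p$ groups. Their work is the closest precedent for Theorem \ref{thm:amalgam}, in which the amalgamated subgroup is free of full rank. The rank estimate in that theorem resembles the inertia theorems of \cite{AJ}.

\medskip
\noindent{\bf CONTENTS}
\begin{enumerate}
\item One surface, two sides, and a common completion
\item On Lie algebras, and groups with the homology of a free group
\item On ordered series, and the Fox calculus
\item On embeddings of amalgamated products
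\item On the commutator subgroup of a knot group
\item The graphs associated to a pretzel surface
\item Proof of Theorem \ref{thm:pretzel}
\item On knots with a single Seifert surface
\item Appendix: two sample knots
\end{enumerate}

\section{On Lie algebras, and groups with the homology of a free group}

This section records the embedding test and some facts about subgroups of free groups. Write $\gamma_kG$ for the descending central series of $G$, $\gamma_\omega G$ for its intersection, and $\gr G=\bigoplus_k\gamma_kG/\gamma_{k+1}G$ for the associated Lie algebra. Homology is integral unless stated otherwise. Fix $r\geq1$.

\begin{defn}
A finitely presented group $G$ is \emph{homologically free} if $H_1(G)\cong\Z^r$ and $H_2(G)=0$. A homomorphism between two such groups is \emph{non-singular} if it is injective on $H_1$.
\end{defn}

By \cite{St65}, a homologically free group has the same quotients $G/\gamma_kG$ as the free group of rank $r$. Thus $\gr G$ is the free Lie algebra over $\Z$ on $H_1(G)$. If $G$ is also residually nilpotent, then it is parafree, and it is residually torsion-free nilpotent.

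\begin{prop}\label{prop:test}
If $f:G\to G'$ is non-singular, then $f^{-1}(\gamma_kG')=\gamma_kG$ for all $k$. Hence $G/\gamma_\omega G$ embeds in $G'/\gamma_\omega G'$.
\end{prop}

\begin{proof}
The map $\gr f\otimes\Q$ is a map of free Lie algebras which is bijective on the spaces of generators, so it is an isomorphism. Since $\gr G$ is torsion-free, $\gr f$ is injective. An element of $\gamma_jG\smallsetminus\gamma_{j+1}G$ therefore maps outside $\gamma_{j+1}G'$.
\end{proof}

Let $U\subset V$ be a non-singular inclusion of free groups of rank $r$. Say that $U$ is \emph{maximal} in $V$ if $U\ne V$ and no subgroup of rank $r$ lies strictly between them. The inclusion is a \emph{root step} if $V=U*_{c=t^p}\langle t\rangle$ for some $1\neq c\in U$ and some prime $p$. It is a \emph{malnormal step} if $U$ is maximal and $U\cap vUv^{-1}=1$ for all $v\in V\smallsetminus U$.

\begin{lem}\label{lem:free}
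Let $U\subset V$ be as above.
\begin{enumerate}
\item Every intermediate subgroup has rank at least $r$, and only finitely many have rank $r$.
\item Elements of $U$ which are conjugate in $V$ are conjugate in $U$.
\item If $U$ is maximal, then $U\subset V$ is a root step or a malnormal step.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $H_1(U)$ injects into the homology of every intermediate subgroup. If $V'$ is intermediate of rank $r$, then $U$ lies in no proper free factor of $V'$. So the Stallings graph \cite{St83} of $V'$ is a quotient of the finite Stallings graph of $U$.

(2) Choose a prime $\ell$ not dividing $[H_1(V):H_1(U)]$. The inclusion induces an isomorphism of pro-$\ell$ completions. Finally, non-conjugate elements of a free group remain non-conjugate in some finite $\ell$-quotient \cite[Proposition I.4.8]{LS}.

(3) Suppose $U$ is not malnormal. By (2), some element of $V\smallsetminus U$ commutes with a non-trivial element of $U$. Centralizers in $V$ are cyclic. Hence there is an element $c\in U$, not a proper power in $U$, with $c=t^p$ for some $t\in V$ and some prime $p$.

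Baumslag and Steinberg \cite{BS} proved the following. Suppose a word $w$ in $r$ letters is neither primitive nor a proper power, and $w(g_1,\dots,g_r)=t^p$ in a free group, with $p>1$. Then $\langle g_1,\dots,g_r,t\rangle$ has rank less than $r$.

By (1), therefore, $c$ is primitive in $U$. So $U*_{c=t^p}\langle t\rangle$ is free of rank $r$. It maps onto $\langle U,t\rangle$, which is free of rank at least $r$, so the map is an isomorphism. Maximality gives $\langle U,t\rangle=V$.
\end{proof}

An \emph{admissible chain} from $U$ to $V$ is a finite chain of subgroups of rank $r$ in which every inclusion is a root step or a malnormal step. Such chains exist by Lemma \ref{lem:free}.

\section{On ordered series, and the Fox calculus}\label{sec:series}

In this section $\Gamma$ is a finitely generated residually nilpotent group with $\gr\Gamma$ torsion-free, and $\Gamma_k=\Gamma/\gamma_k\Gamma$. Order each homogeneous component of $\gr\Gamma$, and call $g\neq1$ positive if its leading term in $\gr\Gamma$ is positive. This gives bi-invariant orders on $\Gamma$ and on every $\Gamma_k$, and the projections are non-decreasing.

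For a subgroup $H\subset\Gamma$, let $\Q((H))$ be the Malcev--Neumann division ring of series $\sum_{h\in H} q_hh$ with well-ordered support \cite{Neu}. Let $T_k\subset\Q((\Gamma))$ consist of the series whose support meets each coset of $\gamma_k\Gamma$ in a finite set. The $T_k$ form an increasing sequence of subrings containing $\Q\Gamma$. Summing over cosets gives ring homomorphisms
$$\pi_k:T_k\longrightarrow\Q((\Gamma_k)).$$
Put $D=\bigcup_kT_k$.

\begin{lem}\label{lem:D}
The ring $D$ is a division ring. If $0\ne a\in D$, then $\pi_k(a)\ne0$ for all large $k$.
\end{lem}

\begin{proof}
Let $g$ be the least element of the support of $a$. For large $k$ the coset $g\gamma_k\Gamma$ contains no other element of the support, so $\pi_k(a)\ne0$. Write $a=qg(1-\varepsilon)$ with $q\in\Q$. Then $\varepsilon\in T_k$, and its support maps to a well-ordered set of positive elements of $\Gamma_k$. By Neumann's lemma \cite{Neu}, an element of $\Gamma_k$ is a product of members of this set in only finitely many ways. Thus $\sum_n\varepsilon^n\in T_k$, and so $a^{-1}\in T_k$.
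\end{proof}

Put $D_H=D\cap\Q((H))$, a division subring of $D$. Let $I$ be the augmentation ideal of $\Q\Gamma$, and let $\widehat{\Q\Gamma}$ be the $I$-adic completion.

\begin{lem}\label{lem:matrix}
Let $J$ be a square matrix over $\Q\Gamma$ whose augmentation is non-singular.
\begin{enumerate}
\item $J$ is invertible over $\widehat{\Q\Gamma}$ and over $D$. If its entries lie in $\Q H$, it is invertible over $D_H$.
\item Let $a$ be a row, $b$ a column and $e$ a scalar over $\Q\Gamma$. If $e-aJ^{-1}b$ vanishes when computed in $\widehat{\Q\Gamma}$, then it vanishes when computed in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Invertibility over the completion is clear. The ring $\Q\Gamma_k$ is an Ore domain, and it embeds in its own augmentation completion \cite{Jen}. So the rows of $J$ are independent over $\Q\Gamma_k$. Hence $J$ is invertible over the Ore field of $\Q\Gamma_k$, which is a subring of $\Q((\Gamma_k))$. A non-zero null vector of $J$ over $D$ would give one over $\Q((\Gamma_k))$ by Lemma \ref{lem:D}. Thus $J$ is invertible over $D$, and so over any division subring containing its entries.

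For (2), take $k$ so large that $J^{-1}$ has entries in $T_k$. Write $\pi_k(aJ^{-1})=q^{-1}y$, where $q\ne0$ and the row $y$ are defined over $\Q\Gamma_k$. Then $qa=yJ$ over $\Q\Gamma_k$. In the completion of $\Q\Gamma_k$ this gives
$$qe-yb=q(e-aJ^{-1}b)=0.$$
So $qe-yb=0$ in $\Q\Gamma_k$, and $\pi_k(e-aJ^{-1}b)=q^{-1}(qe-yb)=0$. This holds for all large $k$, and Lemma \ref{lem:D} applies.
\end{proof}

Let $V\subset\Gamma$ be free with basis $x_1,\dots,x_r$. Let $\partial:V\to(\Q V)^r$ be the row of Fox derivatives with respect to this basis.

\begin{lem}\label{lem:schreier}
Let $(h_\alpha)$ be a Schreier basis of a subgroup $H\subset V$, or any basis if $H$ has finite rank. Let $a_\alpha\in\Q((H))$ be almost all zero. If $\sum a_\alpha\partial h_\alpha$ is zero, then every $a_\alpha$ is zero. If it has finite support, then so does every $a_\alpha$.
\end{lem}

\begin{proof}
Regard rows of series as $1$-chains on the Cayley tree of $V$, so that $\partial h$ is the path from $1$ to $h$. A Schreier basis comes from a spanning tree of the quotient of the Cayley tree by $H$. The path $\partial h_\alpha$ has exactly one edge $e_\alpha$ which does not lie over the spanning tree, and the edges $he_\alpha$ are pairwise distinct. So the coefficient of $he_\alpha$ in the sum is the coefficient of $h$ in $a_\alpha$. A change of finite basis multiplies $(a_\alpha)$ by an invertible matrix over $\Q H$.
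\end{proof}

\begin{defn}
Let $U\subset G$ be free on $u_1,\dots,u_r$. The group $G$ is \emph{balanced over $U$} if it has a presentation
$$\langle u_1,\dots,u_r,y_1,\dots,y_m\mid R_1,\dots,R_m\rangle$$
in which the matrix of exponent sums of the $y_j$ in the $R_i$ is non-singular.
\end{defn}

For example, a free group of rank $r$ is balanced over any non-singularly included free subgroup of rank $r$.

Suppose $G$ is balanced over $U$ and maps to $\Gamma$. Put $J=(\partial R_i/\partial y_j)$, which is invertible over $D$ by Lemma \ref{lem:matrix}. A derivation from $G$ to a left $D$-module is then determined by its values on the $u_i$, and these values can be chosen freely. The derivation $d:G\to D^r$ which sends $u_1,\dots,u_r$ to the standard basis is
\begin{equation}\label{eq:d}
dw=\frac{\partial w}{\partial u}-\frac{\partial w}{\partial y}\,J^{-1}\,\frac{\partial R}{\partial u}.
\end{equation}
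If $G$ is a subgroup of $\Gamma$, this formula shows that $d(G)\subset D_G^r$.

\section{On embeddings of amalgamated products}

The two kinds of step in an admissible chain are treated next, the malnormal one first.

\begin{thm}\label{thm:amalgam}
Let $U\subset V$ be a non-singular inclusion of free groups of rank $r$. Let $Z$ be homologically free, residually nilpotent, and balanced over $U$. Suppose that $W=Z*_UV$ is homologically free, and put $\Gamma=W/\gamma_\omega W$.
\begin{enumerate}
\item $Z$ and $V$ embed in $\Gamma$, and their intersection in $\Gamma$ is free of rank $r$.
\item If this intersection is $U$, and $U$ is malnormal in $V$, then $W$ is residually nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusions of $Z$ and $V$ in $W$ are non-singular, so both groups embed in $\Gamma$ by Proposition \ref{prop:test}. Since $\gr\Gamma=\gr W$ is torsion-free, Section \ref{sec:series} applies. The group $W$ is balanced over $U$. Let $d:W\to D^r$ be the derivation \eqref{eq:d}.

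\emph{The derivation descends to $\Gamma$.} Formula \eqref{eq:d} also defines a derivation $\hat d:W\to(\widehat{\Q\Gamma})^r$. For each $j$, it gives a homomorphism from $W$ to the nilpotent group $(\Q\Gamma/I^j)^r\rtimes\Gamma_j$. Hence $\hat d$ vanishes on $\gamma_\omega W$. By Lemma \ref{lem:matrix}(2), so does $d$. Thus $d$ is a derivation on $\Gamma$.

By uniqueness, the restrictions of $d$ to $Z$ and $V$ are given by \eqref{eq:d} for those groups. Therefore
\begin{equation}\label{eq:support}
d(Z)\subset D_Z^r,\qquad d(V)\subset D_V^r .
\end{equation}
Let $A$ be the matrix over $\Q V$ with rows $\partial u_1,\dots,\partial u_r$. Then
\begin{equation}\label{eq:chain}
\partial v=(dv)A\qquad(v\in V),
\end{equation}
because both sides are derivations and they agree on $U$.

\emph{Proof of (1).} Let $H=Z\cap V\subset\Gamma$, with Schreier basis $(h_\alpha)$ as a subgroup of $V$. By \eqref{eq:support}, each $dh_\alpha$ lies in $D_H^r$. A relation $\sum a_\alpha dh_\alpha=0$ with $a_\alpha\in D_H$ gives $\sum a_\alpha\partial h_\alpha=0$ by \eqref{eq:chain}. Such a relation is trivial by Lemma \ref{lem:schreier}. So $H$ has rank at most $r$. As $U\subset H$, its rank is exactly $r$.

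\emph{Proof of (2).} The group $\gamma_\omega W$ acts freely on the Bass--Serre tree of $W$. The quotient is the bipartite graph with vertex set $\Gamma/Z\sqcup\Gamma/V$ and edge set $\Gamma/U$. Since $Z\cap V=U$, two cosets $gZ$ and $g'V$ are either disjoint and non-adjacent, or meet in a single coset of $U$, which is the only edge joining them.

Suppose $\gamma_\omega W\neq1$. The graph then contains a cycle. Take a shortest one, which has no chords. After translation it gives a relation
$$v_1z_1\cdots v_kz_k=1\ \text{ in }\Gamma,\qquad v_i\in V\smallsetminus U,\quad z_i\in Z\smallsetminus U,\quad k\ge2 .$$
With $g_1=1$ and $g_{i+1}=g_iv_iz_i$, the vertices of the cycle are the cosets $g_iV$ and $g_iv_iZ$. Applying $d$ gives
$$\sum_i g_i\,dv_i+\sum_i g_iv_i\,dz_i=0 .$$
By \eqref{eq:support}, each term is supported in the corresponding vertex of the cycle. Among the other vertices only $v_1Z$ and $Z$ meet $V$, and they meet it in $v_1U$ and $U$. So $dv_1$ is supported in $U\cup v_1U$, and
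$$dv_1=a+v_1b,\qquad a,b\in\Q((U))^r .$$

By \eqref{eq:chain}, $aA+v_1bA=\partial v_1$, which has finite support. Let $E\subset V$ be the union of the supports of the entries of $A$, a finite set. Then $aA$ is supported in $UE$, and $v_1bA$ is supported in $v_1UE$. For $e,e'\in E$, the set $Ue\cap v_1Ue'$ has at most one element, since $U\cap v_1Uv_1^{-1}=1$. Hence $UE\cap v_1UE$ is finite, and both $aA$ and $bA$ have finite support. By Lemma \ref{lem:schreier}, so do $a$ and $b$.

Thus $dv_1$ is a row $(c_1,\dots,c_r)$ over $\Q V$. Equation \eqref{eq:chain} and the fundamental formula of the Fox calculus give
$$v_1-1=\sum_ic_i(u_i-1).$$
The right side annihilates the coset $U$ in the permutation module $\Q[V/U]$. So $v_1\in U$, a contradiction.
\end{proof}

The argument for a root step is due to Baumslag \cite{B67}, and is included for completeness.

\begin{lem}\label{lem:root}
Let $Z$ be finitely generated and residually torsion-free nilpotent, let $1\ne c\in Z$, and let $p$ be prime. If $W=Z*_{c=t^p}\langle t\rangle$ contains no $\Z^2$, then it is residually nilpotent.
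\end{lem}

\begin{proof}
If $z\in Z\smallsetminus\langle c\rangle$ commuted with $c$, then $c$ and $zt$ would generate $\Z^2$. So $\langle c\rangle$ is its own centralizer in $Z$.

Write a non-trivial element of $W$ as $z_0t^{e_1}z_1\cdots t^{e_k}z_k$, with $0<e_i<p$ and with $z_i\notin\langle c\rangle$ for $0<i<k$. The group $Z$ is residually a finite $p$-group. Choose a finite $p$-quotient $\bar Z$ in which the commutators $[z_i,c]$, $0<i<k$, survive, and in which $z_0$ survives if $k=0$. The element then survives in $\bar Z*_{\bar c=\bar t^p}\langle\bar t\rangle$, where $\bar t$ has $p$ times the order of $\bar c$. An amalgam of two finite $p$-groups over a cyclic subgroup is residually a finite $p$-group \cite{Hig}.
\end{proof}

\section{On the commutator subgroup of a knot group}

Let $\Sigma$ be a free Seifert surface of genus $g$ with non-singular Seifert matrix, and put $r=2g$. The groups $S=\pi_1\Sigma$ and $X=\pi_1(S^3\smallsetminus\Sigma)$ are free of rank $r$. The two push-off maps $i_\pm:S\to X$ are non-singular, hence injective by Proposition \ref{prop:test}. Thus
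$$Y=\cdots*_{S_{-1}}X_{-1}*_{S_0}X_0*_{S_1}X_1*_{S_2}\cdots,$$
where the copy $X_j$ of $X$ contains $S_j$ as $i_-(S)$ and $S_{j+1}$ as $i_+(S)$. For $n\ge1$ and a subgroup $V$ of rank $r$ with $S_n\subset V\subset X_n$, put
$$Y_n=X_0*_{S_1}\cdots*_{S_{n-1}}X_{n-1},\qquad Y_n(V)=Y_n*_{S_n}V .$$
So $Y_n(S_n)=Y_n$ and $Y_n(X_n)=Y_{n+1}$.

\begin{lem}\label{lem:pieces}
The group $Y_n(V)$ is homologically free and balanced over $V$. All inclusions among these groups and their translates are non-singular.
\end{lem}

\begin{proof}
By Mayer--Vietoris, $H_2$ and $H_1$ of $Y_n(V)$ are the kernel and cokernel of a map
$$\bigoplus_{j=1}^nH_1(S_j)\longrightarrow\bigoplus_{j=0}^{n-1}H_1(X_j)\oplus H_1(V).$$
If $(s_j)$ lies in its kernel modulo a prime $p$, then $(ti_--i_+)\sum s_jt^j=0$ over $\F_p[t]$. The determinant of $ti_--i_+$ is $\Delta(t)$, which is non-zero modulo $p$ because $\Delta(1)=\pm1$. So the map is injective modulo every prime. Hence $H_2=0$ and $H_1\cong\Z^r$.

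Present $Y_n(V)$ by bases of $V,X_{n-1},\dots,X_0$, with $r$ relations for each $S_j$. The exponent sum matrix for the bases of the $X_j$ is block triangular, with diagonal blocks given by $i_+$. So $Y_n(V)$ is balanced over $V$. The last assertion holds because all the edge maps are isomorphisms on rational homology.
\end{proof}

\begin{prop}\label{prop:where}
Suppose that $Y$ contains no $\Z^2$ and is not residually torsion-free nilpotent. Then every admissible chain from $i_-(S)$ to $X$ contains a malnormal step $U\subset V$ with the following properties.
\begin{enumerate}
\item The map $H_1(U)\to H_1(V)$ is bijective.
\item For some $n\ge1$, with $U$ and $V$ regarded as subgroups of $X_n$, the group $Y_n(U)$ is residually nilpotent. There is an embedding $f:V\to Y_n(U)$ which is the identity on $U$ and satisfies $f(v)\equiv v$ modulo $\gamma_\omega Y_n(V)$.
\end{enumerate}
\end{prop}

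\begin{proof}
The group $Y$ is an ascending union of translates $G_1\subset G_2\subset\cdots$ of groups $Y_n$. Proposition \ref{prop:test} gives $\gamma_kY\cap G_j=\gamma_kG_j$. So each $Y/\gamma_kY$ is torsion-free, and $\gamma_\omega Y=\bigcup_j\gamma_\omega G_j$. Hence some $Y_n$ is not residually nilpotent.

Since $Y_1$ is free, there are an integer $n\geq1$ and a step $U\subset V$ of the chain such that $Z=Y_n(U)$ is residually nilpotent, while $W=Y_n(V)=Z*_UV$ is not. By Lemma \ref{lem:root} this is not a root step, so it is a malnormal step.

By Theorem \ref{thm:amalgam}, the intersection of $Z$ and $V$ in $W/\gamma_\omega W$ has rank $r$ and differs from $U$. Since $U$ is maximal, this intersection is $V$. So the image of $V$ lies in the image of $Z$, which defines $f$.

Suppose (1) fails. Then for some prime $p$, a non-zero class in $H_1(U;\F_p)$ dies in $V$. Applying $f$ shows that it also dies in $Z$. Mayer--Vietoris gives $H_2(W;\F_p)\ne0$, contrary to Lemma \ref{lem:pieces}.
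\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (1) implies (2).

Assume (2). Each $Y_n$ is then parafree. Two-generator subgroups of parafree groups are free \cite[Theorem 4.2]{B69}, so $Y$ contains no $\Z^2$. In a fold $V*_UV$, the subgroup $U$ maps onto every nilpotent quotient of $V$. So the two copies of an element of $V\smallsetminus U$ agree in every nilpotent quotient of the fold, although they are distinct. Hence $Y$ contains no fold, and (3) holds.

Assume (3), and suppose that (1) fails. Take $U$, $V$ and $f$ from Proposition \ref{prop:where}. By normal forms in $Y_n(U)*_UV$, the subgroups $f(V)$ and $V$ generate a copy of $V*_UV$. This is a fold of rank $2g$, a contradiction.
\end{proof}

Part (1) of Proposition \ref{prop:where} cannot exclude anything when $\Delta$ is monic. The next statement is used in that case.

\begin{prop}\label{prop:sigma}
Keep the hypotheses of Proposition \ref{prop:where}. Suppose also that $i_-(S)$ and $i_+(S)$ are maximal in $X$, and that $i_+(S)\cap x\,i_-(S)x^{-1}$ is cyclic or trivial for all $x\in X$. Then $X$ has an automorphism $\sigma$ with $\sigma\circ i_-=i_+$.
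\end{prop}

\begin{proof}
Apply Proposition \ref{prop:where} to the chain with one step. It gives an embedding $f:X_n\to Y_n$ which fixes $S_n$. Put $V'=f(X_n)$. Then $S_n$ is maximal and malnormal in $V'$, and $H_1(S_n)\to H_1(V')$ is bijective.

Apply Theorem \ref{thm:amalgam}(1) to $X_{n-1}*_{S_n}X_n$. Together with Proposition \ref{prop:test}, it shows that the images of $X_{n-1}$ and $X_n$ in $Y_{n+1}/\gamma_\omega Y_{n+1}$ meet in a group of rank $r$. The group $Y_n$ embeds in this quotient, and $V'$ has the same image as $X_n$. So $V'\cap X_{n-1}$ has rank $r$, and it equals either $V'$ or $S_n$.

In the first case $V'=X_{n-1}$, since $i_+(S)$ is maximal. Then $f$ is the required automorphism.

In the second case $n\ge2$. Let $V'$ act on the tree of $Y_n=Y_{n-1}*_{S_{n-1}}X_{n-1}$, and let $o$ be the vertex fixed by $X_{n-1}$. The stabilizer of $o$ in $V'$ is $S_n$. By hypothesis, the edges at $o$ have cyclic or trivial stabilizers. Collapse every edge which misses the orbit $V'o$. The quotient graph is a tree, because $H_1(S_n)\to H_1(V')$ is onto.

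So $V'$ is obtained from $S_n$ by amalgamating finitely many finitely generated free groups $U_j$ along cyclic or trivial subgroups $C_j\subsetneq U_j$. Since $V'$ and $S_n$ have equal rank,
$$\sum_j\bigl(\chi(U_j)-\chi(C_j)\bigr)=0 .$$
Every term is at most zero. A term vanishes only if $U_j$ and $C_j$ are both infinite cyclic, and malnormality of $S_n$ in $V'$ excludes this. So there are no terms and $V'=S_n$, which is absurd.
\end{proof}

\section{The graphs associated to a pretzel surface}

Let all $a_i$ be odd with $|a_i|\ge3$. Let $\Sigma$ be the standard Seifert surface of $P(a_1,a_2,a_3)$, made of two discs and three bands. Its Seifert matrix has determinant $N$.

The complement of $\Sigma$ retracts to a theta graph $\Theta$. The two vertices lie in front of and behind the diagram. The edges $u_1,u_2,u_3$ run from front to back through the three unshaded regions, numbered so that band $i$ lies between regions $i$ and $i+1$, with indices modulo $3$. A reduced path in $\Theta$ is determined by its initial vertex and its word in the letters $1,2,3$. For odd $a>0$, let $w_a(i,j)$ be the alternating word $iji\cdots i$ of length $a$.

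At each half twist, a push-off of the core of a band passes between front and back, using the two adjacent regions alternately. So, with a suitable convention for signs, the positive push-off of band $i$ starts in front and reads
$$w_{a_i}(i,i+1)\ \text{ if }a_i>0,\qquad w_{|a_i|}(i+1,i)\ \text{ if }a_i<0 .$$
The negative push-off starts behind and reads the same word with its two letters interchanged.

Let $G_\pm$ be the Stallings graph of $i_\pm(S)$ over $\Theta$. It is bipartite, and the edges at any vertex have distinct labels. Up to mirror images and permutations of the parameters, there are two cases. In each of them $G_\pm$ consists of three arcs joining two trivalent vertices $P$ and $Q$.

\smallskip
\emph{Case I: all $a_i\ge3$.} The arcs of $G_+$ read
$$w_{a_1}(1,2),\qquad w_{a_2}(2,3),\qquad w_{a_3}(3,1).$$
The graph $G_-$ has the same form after renaming the letters.

\smallskip
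\emph{Case II: $(a_1,a_2,a_3)=(-a,b,c)$ with $a,b,c\ge3$.} One fold at each end of the bands gives
\begin{align*}
G_+&:\quad w_{a-2}(1,2),\qquad w_{b-2}(3,2),\qquad 2\,w_c(3,1)\,2,\\
G_-&:\quad w_{a-2}(2,1),\qquad w_{c-2}(3,1),\qquad 1\,w_b(3,2)\,1 .
\end{align*}
These two graphs have the same form, with $1\leftrightarrow2$ and $b\leftrightarrow c$.

\begin{lem}\label{lem:maximal}
If $N\ne0$, then $i_+(S)$ and $i_-(S)$ are maximal in $X$.
\end{lem}

\begin{proof}
It suffices to treat $G_+$, with $P$ as base point. An intermediate subgroup of rank two has a bipartite Stallings graph $G$ with an immersion $G_+\to G$. The images $\bar P$ and $\bar Q$ are trivalent, and they are distinct since they lie over different vertices of $\Theta$. So $G$ is a theta graph or a dumbbell, with these two branch vertices.

Let $E_j$ be the path which leaves $\bar P$ along the letter $j$ and stops at the next branch vertex. It is a prefix of the arc of $G_+$ which begins with $j$.

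Suppose $G$ is a dumbbell. Two of the $E_j$ run round the loop at $\bar P$, and at least one of them is a prefix of an alternating word. The loop has even length, so this word runs round the loop indefinitely and never reaches $\bar Q$. This is impossible. Hence $G$ is a theta graph. The $E_j$ have odd length, and their last letters are distinct.

In Case I, $E_j$ ends with the letter $j$. If no $E_j$ is a proper prefix, then $G=G_+$. Otherwise say $E_1$ is a proper prefix. The first arc then continues with the letter $2$ and runs backwards along all of $E_2$. So $E_2$ uses only letters common to the first two arcs, and $E_2=2$. This is again a proper prefix. Repeating the argument gives $E_3=3$ and $E_1=1$, so $G=\Theta$.

In Case II, $E_1$ ends with $1$ and $E_3$ ends with $3$, so $E_2$ ends with $2$. Thus $E_2$ is either the whole third arc or the single letter $2$. In the first case $E_2$ contains all three letters, so neither alternating arc can continue along it, and $G=G_+$. In the second case the third arc continues from $\bar Q$ with the letters $313$. It therefore runs backwards along $E_3$ and then along $E_1$. This forces $E_3=3$ and $E_1=1$, so $G=\Theta$.
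\end{proof}

\begin{lem}\label{lem:window}
In Case II with $b,c\ge5$, each group $i_+(S)\cap x\,i_-(S)x^{-1}$ is cyclic or trivial.
\end{lem}

\begin{proof}
The non-trivial groups of this form are fundamental groups of components of the fibre product of $G_+$ and $G_-$ over $\Theta$ \cite{St83}. A trivalent vertex of the fibre product is a pair of trivalent vertices. Its edge labelled $3$ leads to a pair of bivalent vertices, with labels $\{2,3\}$ in $G_+$ and $\{1,3\}$ in $G_-$. This pair is a leaf. So the core of a component has no trivalent vertex.
\end{proof}

One more invariant is needed. Put $H=H_1(X)$, and let $\tau_\pm\in\Z[H]$ be the determinant of the abelianized Fox matrix of $i_\pm$. It is defined up to multiplication by $\pm H$, and $\doteq$ denotes equality up to such a factor. It is the sutured torsion, which was computed for these surfaces in \cite{FJR}.

Write $a_i=2k_i+1$, and let $x_i\in H$ be the class of $u_iu_{i+1}^{-1}$, so that $x_1x_2x_3=1$. The positive push-off of band $i$ is the path $(u_iu_{i+1}^{-1})^{k_i}u_i$. In the maximal abelian cover of $\Theta$ it is the chain $\alpha_iu_i-\beta_iu_{i+1}$, where
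$$\alpha_i=\frac{x_i^{k_i+1}-1}{x_i-1},\qquad\beta_i=\alpha_i-1 .$$
Therefore
\begin{equation}\label{eq:tau}
\tau_+\doteq\tau:=\alpha_1\alpha_2\alpha_3-\beta_1\beta_2\beta_3=\alpha_2\alpha_3+\beta_1(\alpha_3+\beta_2).
\end{equation}

The negative push-off is obtained by replacing each $k_i$ with $-k_i-1$ and then exchanging the vertices of $\Theta$. The replacement sends $\alpha_i$ to $-x_i^{-k_i-1}\beta_i$ and $\beta_i$ to $-x_i^{-k_i}\alpha_i$, so it multiplies $\tau$ by a monomial. The exchange of vertices acts on $H$ by inversion. Hence
\begin{equation}\label{eq:bar}
\tau_-\doteq\bar\tau,
\end{equation}
where the bar denotes inversion in $H$.

\begin{lem}\label{lem:rectangle}
In Case II put $a=2m+1$, $x=x_2$ and $y=x_3$, and suppose $b,c>a$. The monomials of $\tau$ with positive coefficient are the $x^iy^j$ with $m<i\le k_2$ and $m<j\le k_3$. There are $N+m(m+1)$ of them, and some coefficient of $\tau$ is negative.
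\end{lem}

\begin{proof}
Here $k_1=-m-1$, so $\beta_1=-\sum_{e=0}^m(xy)^e$. Equation \eqref{eq:tau} becomes
$$\tau=\sum_{i=0}^{k_2}\sum_{j=0}^{k_3}x^iy^j-\sum_{e=0}^m(xy)^e\Bigl(\sum_{j=0}^{k_3}y^j+\sum_{i=1}^{k_2}x^i\Bigr).$$
The subtracted monomials are distinct. They include all those in the first sum with $\min(i,j)\le m$, and none with $\min(i,j)>m$. They also include $x^{k_2+1}y$, which is not in the first sum. Finally, $(k_2-m)(k_3-m)=N+m(m+1)$ by \eqref{eq:N}.
\end{proof}

\section{Proof of Theorem \ref{thm:pretzel}}

If $\Delta$ is trivial, then $Y$ is perfect and non-trivial, so it is not residually nilpotent. Assume from now on that $N\ne0$. If some $a_i=\pm1$, then $K$ is a two-bridge knot, and the assertion is \cite[Corollary 1.3]{J1}. So let all $|a_i|\ge3$.

A Montesinos knot is either hyperbolic or a torus knot \cite{Oer}. For a torus knot $Y$ is free. For a hyperbolic knot, every $\Z^2$ in the knot group is peripheral, so it contains a non-trivial power of a meridian. In neither case does $Y$ contain $\Z^2$.

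Suppose that $Y$ is not residually torsion-free nilpotent. By Lemmas \ref{lem:maximal} and \ref{lem:free}, the inclusion $i_-(S)\subset X$ is an admissible chain with one step. Proposition \ref{prop:where} shows that $i_-$ is bijective on $H_1$, that is, $N=\pm1$.

In Case I one has $N\ge7$, so we are in Case II. There \eqref{eq:N} gives
$$(b-a)(c-a)=a^2-1+4N\ge a^2-5>(a-3)^2 .$$
Since $b,c\ge3$, this forces $b,c>a$, and in particular $b,c\ge5$. Lemmas \ref{lem:maximal} and \ref{lem:window} now allow Proposition \ref{prop:sigma} to be applied. It gives an automorphism $\sigma$ of $X$ with $\sigma\circ i_-=i_+$.

The induced map $\sigma_*$ on $H\cong\Z^2$ has characteristic polynomial $\Delta/N$. By the chain rule and \eqref{eq:bar}, $\sigma_*\bar\tau\doteq\tau$. Hence $\sigma_*^2\tau\doteq\tau$. The sign in this equation is positive, because $\tau$ has augmentation $N\neq0$. So there is an affine automorphism $\varphi$ of $H$, with linear part $\sigma_*^2$, which preserves the coefficients of $\tau$.

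If $N=-1$, the characteristic polynomial is $t^2-3t+1$. No positive power of $\sigma_*$ then fixes a non-zero vector. But $\varphi$ permutes the finite support of $\tau$, which has at least two points by Lemma \ref{lem:rectangle}. Some positive power of $\sigma_*$ fixes the difference of two such points, a contradiction.

If $N=1$, the characteristic polynomial is $t^2-t+1$. Then $\varphi$ has order three and has exactly one fixed point in $H\otimes\mathbb R$. It preserves the set of monomials with positive coefficient, so the fixed point is their centroid. By Lemma \ref{lem:rectangle}, this set has $m^2+m+1\geq3$ elements, and its convex hull is a segment or a rectangle. A permutation of two or four vertices whose order divides three must fix a vertex. No vertex is the centroid, so this is again a contradiction. \qed

\section{On knots with a single Seifert surface}

This section proves Theorem \ref{thm:unique} and Corollary \ref{cor:order}. Let $M$ be the knot exterior cut along $\Sigma$. It is a handlebody with $\pi_1M=X$. Write $\partial M=R_-\cup R_+$, two copies of $\Sigma$ meeting along a curve $\lambda$, and put $A=\pi_1R_-=i_-(S)$.

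Call a properly embedded orientable surface of genus $g$ with boundary $\lambda$ \emph{horizontal}. It is a minimal genus Seifert surface disjoint from $\Sigma$. By hypothesis it is therefore parallel to $R_-$ or to $R_+$.

The following facts are from \cite{FHS}, in the version with fixed boundary given in \S7 of that paper. Give $M$ a metric with convex boundary. A $\pi_1$-injective two-sided proper map of a compact surface, embedded on the boundary, is homotopic rel boundary to a least area immersion. If its lift to a cover of $M$ is homotopic rel boundary to an embedding, then that lift is an embedding. The intersection of two distinct lifts to the universal cover has no compact component.

\begin{lem}\label{lem:malnormal}
If $A\subset V\subset X$, where $V$ has rank $r$ and is malnormal in $X$, then $V=A$ or $V=X$.
\end{lem}

\begin{proof}
The surface $R_-$ lifts to the cover $M_V$ corresponding to $V$. By \cite{McC}, this cover has an irreducible compact core $C$ which meets $\partial M_V$ exactly in that lift. The core is a handlebody of genus $2g$. So the rest of its boundary is a surface $F$ of genus $g$ with one boundary component.

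Since $H_*(C,R_-;\Q)=0$, duality gives $H_*(C,F;\Q)=0$. Hence $F$ is $\pi_1$-injective by Proposition \ref{prop:test}. Replace the map $F\to M$ by a least area immersion. Its lift to $M_V$ is an embedding, isotopic to the original one \cite{Wal}. So it still bounds a core together with $R_-$, and this core is again called $C$.

Let $\widetilde F$ be a lift of $F$ to the universal cover, with stabilizer contained in $V$. Distinct translates of $\widetilde F$ under $V$ are disjoint, because $F$ embeds in $M_V$.

Now let $x\notin V$. The surfaces $\widetilde F$ and $x\widetilde F$ have disjoint boundaries. A component of their intersection would be non-compact, and it would cover a component of the compact double point set of $F$. Its stabilizer would be a non-trivial subgroup of $V\cap xVx^{-1}$. So these surfaces are disjoint as well, and $F$ embeds in $M$ as a horizontal surface.

The local homeomorphism $C\to M$ takes $\partial C$ homeomorphically to the boundary of the region between $R_-$ and $F$. A count of degrees shows that it takes $C$ homeomorphically onto this region. The region therefore has fundamental group $V$. Since $F$ is parallel to $R_-$ or $R_+$, either $V=A$ or $V=X$.
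\end{proof}

\begin{lem}\label{lem:solid}
Either $A$ is maximal in $X$, or $X=A*_{c=t^n}\langle t\rangle$ for some $c\in A$ and $n\ge2$.
\end{lem}

\begin{proof}
Note that $A\ne X$, since the Seifert matrix is not unimodular. If $A$ is not maximal, choose $V\supsetneq A$ of rank $r$ which is maximal in $X$. By Lemmas \ref{lem:malnormal} and \ref{lem:free}, the inclusion $V\subset X$ is a root step. So $X$ splits non-trivially over an infinite cyclic group, with $A$ contained in one factor.

The usual transversality argument gives a non-empty two-sided incompressible surface dual to this splitting. It is disjoint from $R_-$ and has no boundary-parallel components. Each component is a disc or an annulus. There are no discs, since $R_+$ is incompressible. So there is an annulus $B$ with $\partial B\subset R_+$.

The two curves of $\partial B$ are homotopic in $M$. By Lemma \ref{lem:free}(2) they are homotopic in $R_+$, so they bound an annulus $B'\subset R_+$. The torus $B\cup B'$ bounds a submanifold of $M$ with free fundamental group, hence a solid torus. The annulus $B$ winds $n\ge2$ times round this solid torus, because it is not parallel to $B'$.

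Replacing $B'$ by $B$ in $R_+$ gives a horizontal surface $F$. The region between $F$ and $R_+$ has fundamental group $\pi_1F*_{c=t^n}\langle t\rangle$, so it is not a product. Hence $F$ is parallel to $R_-$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Since $K$ is hyperbolic, $Y$ contains no $\Z^2$. If $A$ is maximal, then $A\subset X$ is an admissible chain, and its only step is not bijective on $H_1$. Otherwise, factoring the integer $n$ of Lemma \ref{lem:solid} into primes gives an admissible chain made of root steps. None of these steps is bijective on $H_1$, and none is malnormal. In both cases Proposition \ref{prop:where} shows that $Y$ is residually torsion-free nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
If $Y$ is residually torsion-free nilpotent and all roots of $\Delta$ are real and positive, then the knot group is bi-orderable \cite[Theorem B]{CGW}. Conversely, if $\deg\Delta$ is twice the genus and the knot group is bi-orderable, then $\Delta$ has a positive real root \cite[Theorem 2]{Ito}. The polynomial \eqref{eq:N} has two positive real roots when $N<0$, and no real root when $N>0$. Now apply Theorems \ref{thm:pretzel} and \ref{thm:unique}.
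\end{proof}

Two matters are not settled here. Corollary \ref{cor:order} says nothing about pretzel knots with $N=0$, and Theorem \ref{thm:unique} says nothing about monic Alexander polynomials.

\section{Appendix: two sample knots}

Both knots below are among the exceptions left open in \cite{J2}.

\begin{enumerate}
\item For $P(-3,5,9)$ one has $N=1$. The arcs of $G_+$ read $1$, $323$ and $23131313132$. Those of $G_-$ read $2$, $3131313$ and $1323231$. Here
$$\tau=x^2y^2+x^2y^3+x^2y^4-xy^5-x^3y .$$
The three positive monomials are collinear, so no affine map of order three preserves them.

\item For $P(-3,5,5)$ one has $N=-1$ and
$$\tau=x^2y^2-xy^3-x^3y .$$
The automorphism $\sigma_*^2$ would have to send $xy^{-1}$ to itself or to its inverse, but the eigenvalues of $\sigma_*$ are $(3\pm\sqrt5)/2$. By Corollary \ref{cor:order}, the group of this knot is bi-orderable.
\end{enumerate}

\end{document}
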